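\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Problem}{Problem}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\F}{{\cal F}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Information flow on trees and the number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of $q$ colors is sent down a tree through symmetric (Potts) channels with second eigenvalue $\lam$. Suppose that the color of the root can be reconstructed when $q=q_1$. Can it be reconstructed for every $q_2>q_1$, with the same $\lam$? Mossel and Peres conjectured in 2001 that it can. For five or more colors the reconstruction threshold is not known on any regular tree, so two unknown thresholds have to be compared.
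\begin{itemize}
\item
For $\lam<0$, proper colorings included, we prove the conjecture on the $b$-ary tree for all but finitely many triples $(b,q_1,q_2)$.
\item
For $\lam>0$, we prove it for all large $b$, all $q_1=O(b/\log b)$ and all $q_2$. For each fixed $q_1$, at most finitely many pairs $(b,q_2)$ are left undecided.
\item
We prove it on every tree when $|\lam|$ is small in terms of $q_2$. We also show that the large-degree thresholds found by Sly are strictly decreasing in $q\ge5$. Both facts come from the infinite divisibility of the lognormal law.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $T$ be an infinite, locally finite tree with root $\rho$, and write $T_b$ for the $b$-ary tree, $b\ge2$. Give the root a uniformly random color $\sigma_\rho\in[q]=\{1,\ldots,q\}$. Every other vertex receives its color from its parent, independently across edges, according to the matrix
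\begin{equation}\label{eq:potts}
{\bf M}_{i,j}=\lam\one_{\{i=j\}}+\frac{1-\lam}{q},\qquad -\frac1{q-1}\le\lam\le1 .
\end{equation}
This is the Potts channel with second eigenvalue $\lam$. It is ferromagnetic for $\lam>0$ and antiferromagnetic for $\lam<0$. The endpoint $\lam=-1/(q-1)$ produces a random proper coloring. Let $\P^i_n$ be the law of the colors at level $n$, given $\sigma_\rho=i$.

\begin{Definition}
We call $(q,\lam)$ {\bf solvable} on $T$ if the total variation distance between $\P^1_n$ and $\P^2_n$ does not tend to $0$.
\end{Definition}

By the work of Kesten and Stigum \cite{KS}, $(q,\lam)$ is solvable on $T_b$ whenever $b\lam^2>1$. This condition is also necessary for $q=2$ \cite{BRZ,EKPS}. For large $b$, it is necessary for $q=3$ \cite{Sly} and for $q=4$ \cite{MSS}. Two recent preprints \cite{O3,O4} show that it is necessary for every $b$ when $q=3$, and when $q=4$ and $\lam>0$.

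Larger alphabets behave differently. Mossel \cite{M} showed that if $b\lam>1$, then $(q,\lam)$ is solvable on $T_b$ for all large $q$. Confirming a prediction of M\'ezard and Montanari \cite{MM}, Sly \cite{Sly} proved that the Kesten--Stigum bound is never sharp when $q\ge5$. He also proved that for such $q$ the positive and negative critical values $\lam^\pm(q,b)$ satisfy
\begin{equation}\label{eq:sly}
\lim_{b\to\infty}\sqrt b\,\lam^{\pm}(q,b)=\pm C_q,\qquad C_q<1 .
\end{equation}

Mossel and Peres ended their paper \cite{MP} with two conjectures. The first, on robust reconstruction, was addressed by Janson and Mossel \cite{JM}. Our subject is the second, which is repeated in the survey \cite{Msurvey}.

\begin{Conjecture}[Mossel and Peres]\label{conj}
Let $2\le q_1<q_2$ and $-1/(q_2-1)\le\lam\le1$. If $(q_1,\lam)$ is solvable, then so is $(q_2,\lam)$.
\end{Conjecture}

As they observed, this holds when $q_1$ divides $q_2$: merging the colors into $q_1$ equal classes turns one process into the other. It also holds whenever the Kesten--Stigum condition is necessary for $q_1$. The difficulty is with $q_1\ge5$ and, say, $q_2=q_1+1$. Here neither threshold is known, and when $q_1$ is large the two are very close. Our main results are the following.

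\begin{Theorem}\label{thm:anti}
There is an absolute constant $b_0$ such that Conjecture \ref{conj} holds on $T_b$ for all $\lam\le0$, provided that $b\ge b_0$ or $q_2>b_0$.
\end{Theorem}

\begin{Theorem}\label{thm:ferro}
For every $K$ there is $b_1(K)$ such that Conjecture \ref{conj} holds on $T_b$ for all $\lam$ and all $q_2$, provided that $b\ge b_1(K)$ and $q_1\le Kb/\log b$.
\end{Theorem}

\begin{Corollary}\label{cor:finite}
For every $q_1$, Conjecture \ref{conj} holds on $T_b$ for all $\lam$, except possibly for finitely many pairs $(b,q_2)$.
\end{Corollary}

These results fall short of the full conjecture. On regular trees they leave finitely many antiferromagnetic triples $(b,q_1,q_2)$, and the ferromagnetic cases in which $b$ is small or $q_1$ is much larger than $b/\log b$. We have not computed the constants.

The theorems are proved in Section \ref{sec:main} by adding one color at a time, using two different comparisons. The first applies to general trees.

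\begin{Theorem}\label{thm:general}
For every $q\ge2$ there is $\lam_0(q)>0$ such that, for $|\lam|\le\lam_0(q)$ and every tree $T$, if $(q,\lam)$ is solvable on $T$ then so is $(q+1,\lam)$.
\end{Theorem}

\begin{Corollary}\label{cor:sly}
The constants in (\ref{eq:sly}) satisfy $C_5>C_6>C_7>\cdots$.
\end{Corollary}

We prove these in Sections \ref{sec:gauss} and \ref{sec:general}. The Gaussian approximation and the second order expansion used there are those of Sly \cite{Sly}, adapted to general trees. The new point is that the Gaussian recursion, suitably normalized, is strictly increasing in $q$. We deduce this from Thorin's theorem \cite{Th} that the lognormal law is infinitely divisible.

The second comparison covers large alphabets, up to and including proper colorings, where the Gaussian approximation is not valid.

\begin{Theorem}\label{thm:large}
For every $A\ge1$ there is $q_0(A)$ such that, for $q\ge q_0(A)$, $-1/q\le\lam\le A/q$ and every $b$, if $(q,\lam)$ is solvable on $T_b$ then so is $(q+1,\lam)$.
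\end{Theorem}

Its proof occupies Sections \ref{sec:jump}--\ref{sec:rivals}. Near the threshold, we show that the process with $q+1$ colors, conditioned to avoid the last color at the root, is less noisy than the process with $q$ colors at every level. Section \ref{sec:open} lists some problems.

\section{Comparing observations}\label{sec:obs}

The material of this section is standard; see \cite{GP} for symmetric observations, \cite{KM,MakP} for the less noisy order, and \cite{GRP} for its use on trees.

An {\em observation} on $[q]$ is a family $W=(W_1,\ldots,W_q)$ of probability distributions on a finite set. We write $\bar W$ for their average, and
\[
w_i(y)=\frac{W_i(y)}{\sum_jW_j(y)}
\]
for the posterior vector of the output $y$. Expectation under $\bar W$ is denoted by $\E$. We use $\P_i$ and $\E_i$ for $W_i$, which has density $qw_i$ with respect to $\bar W$. The observation is {\em symmetric} if $w$ is exchangeable under $\bar W$. In that case we set
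\[
x(W)=\frac q{q-1}\,\E\sum_i\Big(w_i-\frac1q\Big)^2,\qquad
e(W)=\E\Big[1-\sum_iw_i^2\Big]=\Big(1-\frac1q\Big)(1-x(W)).
\]
Exchangeability gives $\E(v\cdot w)^2=|v|^2x(W)/q$ whenever $\sum_i v_i=0$, and also
\begin{equation}\label{eq:xe}
q\,x(W)=\frac12\sum_y\frac{(W_1(y)-W_2(y))^2}{\bar W(y)},\qquad
e(W)=\E_1[1-w_1]=(q-1)\sum_y\frac{W_1(y)W_2(y)}{\sum_jW_j(y)} .
\end{equation}
Throughout, $0/0=0$.

We use three operations, each of which preserves symmetry.
\begin{itemize}
\item The product: $(W\otimes U)_i=W_i\otimes U_i$.
\item The noise: $(M_\lam W)_i=\lam W_i+(1-\lam)\bar W$. It keeps $\bar W$ and replaces $w_i$ by $\lam w_i+(1-\lam)/q$. Hence $x(M_\lam W)=\lam^2x(W)$.
\item The restriction: if $V$ is an observation on $[q+1]$, then $V^\flat=(V_1,\ldots,V_q)$.
\end{itemize}
Restriction commutes with products, and (\ref{eq:xe}) shows that
\begin{equation}\label{eq:flat}
e(V)\le\frac q{q-1}\,e(V^\flat)\le2e(V^\flat).
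\end{equation}

The observation $W^{(n)}=(\P^i_n)_{i\in[q]}$ is symmetric, and $(q,\lam)$ is unsolvable exactly when $x(W^{(n)})\to0$. On $T_b$ we have
\[
W^{(n+1)}=(M_\lam W^{(n)})^{\otimes b},
\]
where $W^{(0)}$ is the {\em perfect} observation, which outputs its input.

For a probability vector $p$ with positive entries and a vector $v$ with $\sum_iv_i=0$, let
\[
F_W(p;v)=\sum_y\frac{\big(\sum_iv_iW_i(y)\big)^2}{\sum_ip_iW_i(y)} .
\]
This is the Fisher information of the output at $t=0$ when the input has law $p+tv$.

\begin{Definition}
We write $W\preceq W'$, and call $W'$ {\bf less noisy} than $W$, if $F_W(p;v)\le F_{W'}(p;v)$ for all such $p$ and $v$.
\end{Definition}

\begin{Lemma}\label{lem:order}
If $W\preceq W'$, then $M_\lam W\preceq M_\lam W'$ and $W\otimes U\preceq W'\otimes U$ for every $U$. If both are symmetric, then also $x(W)\le x(W')$. Moreover, $M_tW\preceq W$ for $0\le t\le1$.
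\end{Lemma}

\begin{proof}
Let $u$ be the uniform probability vector. The first claim follows from
\begin{equation}\label{eq:Fnoise}
F_{M_\lam W}(p;v)=\lam^2F_W(\lam p+(1-\lam)u;v).
\end{equation}
For the second, let $P(z)$ be the probability that $U$ outputs $z$ under the prior $p$. Let $p^z$ be the posterior given $z$, and $v^z$ its derivative as the prior moves in direction $v$. The chain rule for Fisher information reads
\[
F_{W\otimes U}(p;v)=F_U(p;v)+\sum_zP(z)F_W(p^z;v^z).
\]
If $p^z$ has zero entries, then $v^z$ vanishes there, and $F_W(p^z;v^z)\le F_{W'}(p^z;v^z)$ holds by continuity. The third claim follows from (\ref{eq:xe}). Finally, $M_tW$ is obtained from $W$ by replacing the output, with probability $1-t$, by a fresh sample from $\bar W$. This cannot increase Fisher information.
\end{proof}

\section{The Gaussian recursion increases with $q$}\label{sec:gauss}

Let $Z_1,Z_2,\ldots$ be independent standard normal variables, and put $L_i=\exp(\sqrt sZ_i-s/2)$. Define
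\begin{equation}\label{eq:h}
h_q(s)=\frac q2\,\E\,\frac{(L_1-L_2)^2}{L_1+\cdots+L_q}.
\end{equation}
By (\ref{eq:xe}), this is the value of $qx$ for the Gaussian observation which, on input $i$, adds $\sqrt s$ to the $i$'th coordinate of $(Z_1,\ldots,Z_q)$. So $h_q$ is continuous and nondecreasing, and $h_q(s)\to q$ as $s\to\infty$.

\begin{Proposition}\label{prop:gauss}
For all $q\ge2$ and $s>0$ we have $h_{q+1}(s)>h_q(s)$.
\end{Proposition}

\begin{proof}
Write $\E e^{-tL_1}=e^{-\psi(t)}$. Since $L_1>0$, the function $\psi$ is an increasing bijection of $[0,\infty)$. By \cite{Th}, $L_1$ is infinitely divisible, so
\[
\psi(t)=ct+\int_0^\infty(1-e^{-ty})\,\nu(dy)
\]
for some $c\ge0$ and a positive measure $\nu$. Thus $\psi'$ is the Laplace transform of a positive measure, and is therefore log-convex. It follows that $R=-\psi''/\psi'$ is nonincreasing. It is not constant: otherwise it would equal $R(0)=e^s-1>0$, and $\psi$ would be bounded.

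We have $\E[(L_1-L_2)^2e^{-t(L_1+L_2)}]=-2\psi''(t)e^{-2\psi(t)}$. Insert $1/a=\int_0^\infty e^{-ta}dt$ in (\ref{eq:h}), and then substitute $z=q\psi(t)$:
\[
h_q(s)=-q\int_0^\infty\psi''(t)e^{-q\psi(t)}\,dt=\int_0^\infty e^{-z}R\big(\psi^{-1}(z/q)\big)\,dz .
\]
The function $R\circ\psi^{-1}$ is continuous, nonincreasing and not constant, and it does not depend on $q$. So the last integral is strictly increasing in $q$.
\end{proof}

\section{General trees with weak interaction}\label{sec:general}

In this section implied constants depend on $q$ only.

\begin{Lemma}\label{lem:weak}
Let $W^1,\ldots,W^n$ be symmetric observations on $[q]$, and put
\[
U=\bigotimes_{c=1}^nM_\lam W^c,\qquad s_c=\lam^2q\,x(W^c),\qquad s=\sum_cs_c .
\]
\begin{enumerate}
\item[(i)] For each $s_1$, we have $qx(U)-h_q(s)\to0$ as $\lam\to0$, uniformly over all such families with $s\le s_1$.
\item[(ii)] If $|\lam|\le1/(4q)$ and $s\le1$, then
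\[
qx(U)=s+\Big(\frac{q-4}q+O(|\lam|+\sqrt s)\Big)\sum_{c<c'}s_cs_{c'} .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $1+g^c_i$ be the density of $(M_\lam W^c)_i$ with respect to $\bar W^c$. Under $\bigotimes_c\bar W^c$ the vectors $g^c$ are independent and centered, and
\[
|g^c_i|\le q|\lam|,\qquad \E g_i^cg_j^c=s_c(\one_{\{i=j\}}-1/q).
\]

(i) By (\ref{eq:xe}), $qx(U)$ equals the right side of (\ref{eq:h}) with $L_i$ replaced by $\tilde L_i=\prod_c(1+g_i^c)$. Take any sequence of families along which $\lam\to0$ and $s$ converges, and denote the limit again by $s$. Lindeberg's theorem, applied to $\sum_c\log(1+g^c_i)$, shows that $\tilde L$ converges in law to the vector with entries
\[
\exp\big(\sqrt s(Z_i-\bar Z)-s(1-1/q)/2\big),\qquad \bar Z=\frac1q\sum_{i\le q}Z_i .
\]
The integrand in (\ref{eq:h}) is at most $\tilde L_1+\tilde L_2$, and $\E\tilde L_i^2\le e^{s_1}$, so the expectations converge too. Multiplying the limit vector by the independent mean one variable $\exp(\sqrt s\bar Z-s/(2q))$ gives $(L_1,\ldots,L_q)$. Since the integrand is homogeneous of degree one, the limit of $qx(U)$ is $h_q(s)$.

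(ii) We add the factors one at a time. Write $\av{\cdot}$ for the average over the $q$ coordinates, and multiply vectors coordinatewise. Let $f_k=qw-1$, where $w$ is the posterior vector of the product of the first $k$ factors. Take $f=f_{k-1}$ and $g=g^k$ independent, and let $z=\av{fg}$. Then $|z|\le1/2$, because $\av{|f|}\le2$. Bayes' rule gives, for $m=2,4$,
\[
\E\av{f_k^m}=\E\,\Phi_m(f,g),\qquad \Phi_m(f,g)=\frac{\av{(f+g+fg-z)^m}}{(1+z)^{m-1}} .
\]
Since $f$ and $g$ are independent and centered, Taylor's formula in each variable yields
\begin{equation}\label{eq:taylor}
\E\av{f_k^m}=\E\av{f^m}+\E\av{g^m}+\E\int_0^1\!\!\int_0^1(1-\alpha)(1-\beta)\,\partial_\alpha^2\partial_\beta^2\Phi_m(\alpha f,\beta g)\,d\alpha\,d\beta .
\end{equation}
The derivatives of $\Phi_m$ of order at most five are bounded on the relevant domain. In particular, the last term is $O(\E|f|^2\,\E|g|^2)$.

Put $y_k=\frac q{q-1}\E\av{f_k^2}$, so that $y_n=qx(U)$, and put $\tau_k=\sum_{c\le k}s_c$. Summing (\ref{eq:taylor}), first with $m=2$ and then with $m=4$, gives
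\[
y_k=\tau_k(1+O(\tau_k)),\qquad \E\av{f_k^4}=O(\tau_k(\lam^2+\tau_k)).
\]
By Cauchy--Schwarz, $\E|f_k|^3=O(\tau_k(|\lam|+\sqrt s))$.

The part of the Taylor series of $\Phi_2$ which is quadratic in each of $f$ and $g$ is $\av{f^2g^2}-3z^2$. By exchangeability,
\[
\E\av{f^2g^2}=\E\av{f^2}\,\E\av{g^2}=(q-1)\,\E z^2 .
\]
Replacing the integral in (\ref{eq:taylor}) by this part costs $O(\E[|f|^2|g|^2(|f|+|g|)])$. Therefore
\[
y_k=y_{k-1}+s_k+\Big(\frac{q-4}q+O(|\lam|+\sqrt s)\Big)\tau_{k-1}s_k ,
\]
and (ii) follows by summing over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $n$. For a vertex $v$ of depth at most $n$, the descendants of $v$ at level $n$ provide an observation of the color of $v$. Call it $W^v$ when there are $q$ colors, and $V^v$ when there are $q+1$. We prove, from level $n$ upwards, that
\begin{equation}\label{eq:general}
(q+1)\,x(V^v)\ge q\,x(W^v).
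\end{equation}
At the root this gives the theorem. The inequality is clear at level $n$, and at vertices without children.

Suppose that it holds at all the children $c$ of $v$. Choose $t_c\in[0,1]$ so that $(q+1)x(M_{t_c}V^c)=qx(W^c)$, and let $\tilde V=\bigotimes_cM_\lam M_{t_c}V^c$. The noise operations commute, so $x(\tilde V)\le x(V^v)$ by Lemma \ref{lem:order}. Now Lemma \ref{lem:weak} applies to $\tilde V$ and to $W^v$ with the same numbers $s_c$. We consider three ranges of $s$.

Since $\frac{q-3}{q+1}>\frac{q-4}q$, part (ii) gives $s_-=s_-(q)>0$ such that (\ref{eq:general}) holds when $s\le s_-$ and $|\lam|$ is small.

Next, fix $s_+>s_-+1$ such that $h_{q+1}(s_+-1)\ge q+1/2$. By Proposition \ref{prop:gauss}, $h_{q+1}-h_q$ has a positive minimum on $[s_-,s_+]$. So part (i) gives (\ref{eq:general}) in this range when $|\lam|$ is small.

Finally, let $s>s_+$. We may assume $s_c\le q\lam^2\le1$, so some subset of the children has $\sum s_c\in[s_+-1,s_+]$. Discarding the other children cannot increase $x$. For small $|\lam|$, part (i) then gives $(q+1)x(\tilde V)\ge q\ge qx(W^v)$.
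\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sly}]
Let $\theta_q=\inf_{s>0}s/h_q(s)$. We first recall why $C_q^2=\theta_q$; this is Sly's formula in our normalization. The two parts of Lemma \ref{lem:weak} give $h_q(s)=s+O(s^2)$. They also show that, as $b\to\infty$ with $b\lam^2=\theta$ fixed, the numbers $y_n=qx(W^{(n)})$ satisfy
\[
y_{n+1}=(1+o(1))\,h_q(\theta y_n)
\]
uniformly in $n$. If $\theta<\theta_q$, then $y_n\to0$ for large $b$. If $\theta>\theta_q$, choose $s$ with $h_q(s)>s/\theta$. Then for large $b$ we have $y_n\ge s/\theta$ for all $n$, by induction.

The ratio $s/h_q(s)$ tends to $1$ at $0$ and to $\infty$ at $\infty$. For $q\ge5$ its infimum is below $1$ by (\ref{eq:sly}), and so it is attained. Proposition \ref{prop:gauss} now gives $\theta_{q+1}<\theta_q$.
\end{proof}

\section{With many colors, reconstruction is almost perfect}\label{sec:jump}

For many colors and $\lam=O(1/q)$, the information at the root jumps at the threshold from nothing to almost everything. For proper colorings, the threshold was located much more precisely in \cite{Slycol}. We need the following form of the jump.

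\begin{Proposition}\label{prop:jump}
For every $A\ge1$ there is $K=K(A)$ such that the following holds for every $\eps>0$ and all $q$ large enough in terms of $A$ and $\eps$. Suppose that $-1/q\le\lam\le A/q$ and that $(q,\lam)$ is solvable on $T_b$. Then $b\lam^2q\ge\frac12\log q$. Moreover, either $(q+1,\lam)$ is solvable on $T_b$, or
\[
b\lam^2q\le K\log q\quad\mbox{and}\quad e(W^{(n)})\le\eps\ \mbox{ for all }n.
\]
\end{Proposition}

\begin{proof}
Let $r\in\{q,q+1\}$, and put $t=\lam r\neq0$, $\beta_r=b\lam^2r/\log r$ and $B=1+2A$. Let $W$ be a symmetric observation on $[r]$, and $W^+=(M_\lam W)^{\otimes b}$. The density of $(M_\lam W)_i$ with respect to $\bar W$ is
\[
u_i=1+tm_i\in[0,B],\qquad m_i=w_i-1/r .
\]
Let $\varphi(u)=u\log u-u+1$. We can write $\varphi(1+y)=y^2\chi(y)$, where $\chi(y)=\int_0^1\frac{1-a}{1+ay}\,da$ is continuous on $[-1,\infty)$ with values in $(0,1]$. Define
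\[
J(W)=t^{-2}\,\E\sum_i\varphi(u_i)=\E\sum_im_i^2\chi(tm_i),
\]
and let $J_r\le1$ be its value for the perfect observation. Then $J_r=\chi(\lam q)+o(1)$, which is bounded below in terms of $A$. Here and below, $o(1)$ is uniform in $\lam$, $b$ and $W$.

\medskip\noindent{\bf Step 1: $J$ and $e$.}
As a function of $w$, the sum $t^{-2}\sum_i\varphi(u_i)$ has a diagonal Hessian with entries $1/u_i\ge1/B$. It therefore stays convex after subtracting $|w|^2/(2B)$. Bounding this convex function by its value at the vertices of the simplex gives
\begin{equation}\label{eq:Jupper}
J(W)\le J_r-\frac{e(W)}{2B}.
\end{equation}
In the other direction, keep only the term of $J(W)$ with the largest $w_i$, and use $1-\max_iw_i\le1-|w|^2$. By uniform continuity of $\chi$ on compact sets,
\begin{equation}\label{eq:Jlower}
J(W)\ge J_r-o(1)\qquad\mbox{as }q\to\infty\mbox{ and }e(W)\to0 .
\end{equation}

\medskip\noindent{\bf Step 2: one level of the tree.}
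We claim that for fixed $\delta\in(0,1)$, as $q\to\infty$:
\begin{enumerate}
\item[(a)] if $\beta_rJ(W)\ge1+\delta$, then $e(W^+)=o(1)$;
\item[(b)] if $\beta_rJ(W)\le1-\delta$, then $x(W^+)=o(1)$;
\item[(c)] in all cases, $x(W^+)\le4(r^{\beta_rx(W)}-1)/(r-1)$.
\end{enumerate}
Write $\P_0$ for $\bar W^{\otimes b}$. The density $L_i$ of $W^+_i$ with respect to $\P_0$ is a product of $b$ copies of $u_i$, and the posterior is $w_i^+=L_i/\sum_jL_j$. Under $\P_1=W_1^+$, the variable $\log L_1$ has mean
\[
b\,\E\varphi(u_1)=\beta_rJ(W)\log r .
\]
Its variance is at most a constant, depending on $A$, times its mean, since $u\log^2u/\varphi(u)$ is bounded on $[0,B]$. Also $\E m_1m_2\le0$, so for $j\ne1$,
\[
\E_1L_j=\E_0L_1L_j=(\E u_1u_2)^b\le1 .
\]

In case (a), the inequalities of Chebyshev and Markov give $L_1\ge r^{1+\delta/2}$ and $\sum_{j\ne1}L_j\le r^{1+\delta/4}$ with $\P_1$-probability $1-o(1)$. Hence $\E_1[1-w_1^+]=o(1)$.

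In case (b), $L_1\le r^{1-\delta/2}$ with $\P_1$-probability $1-o(1)$. Let $\bar L=\frac1r\sum_jL_j$. The event $\{\bar L\le r^{-\delta/4}\}$ has the same probability under every $\P_i$, and so also under their average, whose density is $\bar L$. This probability is therefore at most $r^{-\delta/4}$. Hence $x(W^+)\le\E_1w_1^+=o(1)$.

For (c), put $\Delta=\E_0L_1^2-1$. Then
\[
\Delta=(1+\lam^2(r-1)x(W))^b-1\le r^{\beta_rx(W)}-1,
\]
and the $\P_0$-variance of $\bar L$ is at most $\Delta/r$. In the identity
\[
\Big(1-\frac1r\Big)x(W^+)=\E_0\Big[\bar L\sum_i\Big(w_i^+-\frac1r\Big)^2\Big],
\]
the event $\{\bar L<1/2\}$ contributes at most $\frac12\P_0[\bar L<1/2]\le2\Delta/r$. On its complement the integrand is at most $2r^{-2}\sum_i(L_i-1)^2$, which has mean $2\Delta/r$. This proves (c).

\medskip\noindent{\bf Step 3: iteration.}
Take $\delta=\min\{1/3,\eps/(16B)\}$.

Suppose first that $\beta_qJ_q\ge1+3\delta$. Then $\beta_q\ge1$, and $\beta_{q+1}J_{q+1}\ge1+2\delta$ for large $q$. By (\ref{eq:Jlower}) and (a), there is $\eps_1\in(0,1/4)$ such that, for large $q$ and $r=q+1$, the bound $e(W)\le\eps_1$ implies $e(W^+)\le\eps_1$. Starting from the perfect observation, we see that $(q+1,\lam)$ is solvable.

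Suppose next that $\beta_qJ_q<1+3\delta$. Then $\beta_q\le2/J_q\le K(A)$. For large $q$, if $\beta_qx(W)\le1/2$, then (c) gives
\[
x(W^+)\le\frac{4K\sqrt q\log q}{q-1}\,x(W)\le\frac12x(W).
\]
Together with (b), this shows that $\beta_qJ(W^{(n)})\le1-\delta$ for a single $n$ would make $(q,\lam)$ unsolvable. So $\beta_qJ(W^{(n)})>1-\delta$ for all $n$. In particular $\beta_q\ge1/2$, and (\ref{eq:Jupper}) gives $e(W^{(n)})\le8B\delta/\beta_q\le\eps$.
\end{proof}

\section{Noise of a new color does less harm}\label{sec:fresh}

In this section and the next, $Q=q+1$. Restriction commutes with products, but not with noise. In $M_\lam(V^\flat)$ the noise uses the $q$ colors that we are trying to tell apart, while in $(M_\lam V)^\flat$ it also uses the color $Q$. We show that the second observation is the better one.

\begin{Proposition}\label{prop:fresh}
For all $A,K\ge1$ there is $\eps\in(0,1/4)$ such that the following holds for large $q$. Suppose that
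\begin{equation}\label{eq:range}
-1/q\le\lam\le A/q,\qquad \tfrac12\log q\le b\lam^2q\le K\log q .
\end{equation}
Let $V$ be an observation on $[Q]$ which is either perfect, or of the form $(M_\lam V')^{\otimes b}$ with $V'$ symmetric and $e(V),e(V')\le\eps$. Then
\[
M_\lam(V^\flat)\preceq(M_\lam V)^\flat .
\]
\end{Proposition}

Let $w$ be the posterior vector of $V$. Under $\P_1$ we call the colors $2,\ldots,Q$ the {\em rivals}, and set
\[
X_j=\frac{w_j}{w_1},\qquad S=\sum_{j=2}^QX_j,\qquad S^\circ=S-\max_{j\ge2}X_j .
\]
When the channel is close to a proper coloring, we need to know that removing the strongest rival does not often make $S$ much smaller. This is the content of the next lemma, which is proved in Section \ref{sec:rivals}.

\begin{Lemma}\label{lem:rivals}
For every $K\ge1$ there are $\eta_0>0$ and $C$ such that the following holds for large $q$. Suppose that $\lam<0$ satisfies (\ref{eq:range}), and that $\gamma=-\lam Q/(1-\lam)$ is at least $1-\eta_0$. Let $V=(M_\lam V')^{\otimes b}$, where $V'$ is symmetric on $[Q]$ and $e(V')\le\eta_0$. Then for $1/Q\le a\le1$,
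\[
\E_1\frac1{a+S^\circ}\le C+C\Big(\E_1\frac1{(a+S)^2}\Big)^{2/3}.
\]
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{prop:fresh}]
The positive constants $c,C$ below depend only on $A$ and $K$. Fix a positive probability vector $p$ on $[q]$ and a vector $v$ on $[q]$ with sum zero, and put $v_Q=0$. By symmetry we may assume that $p_1$ is the largest entry of $p$. For $i\le q$ let
\[
a_i=1+\frac{\lam q}{1-\lam}\,p_i,\qquad a_i'=1+\frac{\lam Q}{1-\lam}\,p_i,
\]
and set
\[
D=\sum_{i\le q}a_iw_i,\qquad D'=w_Q+\sum_{i\le q}a_i'w_i .
\]
Note that $QD-qD'=1-Qw_Q$. By (\ref{eq:Fnoise}),
\begin{align*}
F_{(M_\lam V)^\flat}(p;v)-F_{M_\lam(V^\flat)}(p;v)
&=\frac{\lam^2Q}{1-\lam}\,\E\Big[(v\cdot w)^2\Big(\frac Q{D'}-\frac qD\Big)\Big]\\
&=\frac{\lam^2Q}{1-\lam}\,(\Gamma-\Gamma'),
\end{align*}
where
\[
\Gamma=\E\frac{(v\cdot w)^2}{DD'},\qquad \Gamma'=Q\,\E\frac{(v\cdot w)^2w_Q}{DD'} .
\]
We must show that $\Gamma'\le\Gamma$. If $V$ is perfect then $\Gamma'=0$, so we consider the other case.

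Write $a=a_1$ and $a'=a_1'$. From (\ref{eq:range}) we get $a\ge1/Q$, $a'>0$ and $|a-a'|\le C/q$. All the $a_i,a_i'$ are at most $C$. For $i\ge2$ they are at least $1/2$, because $p_i\le1/2$. Since $D,D'\le C$ and $x(V)\ge1/2$,
\begin{equation}\label{eq:gain}
\Gamma\ge c\,\E(v\cdot w)^2\ge c|v|^2/q .
\end{equation}

\medskip\noindent{\bf Step 1: the colors $2,\ldots,q$.}
Let $Y=\sum_{i=2}^qv_iw_i$. We have $D\ge\frac12\sum_{i=2}^qw_i$ and $D'\ge\frac12(1-w_1)$, so by Cauchy--Schwarz
\[
\frac{Y^2}{DD'}\le4\sum_{i=2}^q\frac{v_i^2w_i}{1-w_1}.
\]
For $2\le i\le q$, exchangeability gives $\E[w_i/(1-w_1)]\le1/q$ and
\[
\E\frac{w_iw_Q}{1-w_1}=\frac1{Qq(q-1)}\,\E\sum_l\frac1{1-w_l}\sum_{\substack{j,k\ne l\\ j\ne k}}w_jw_k .
\]
If $w_l\le1/2$, the $l$'th term is at most $2(1-|w|^2)$. If $w_l>1/2$, it is at most $1-w_l\le1-|w|^2$. So the right side is at most $2e(V)/(q(q-1))$. We conclude that
\begin{equation}\label{eq:Y}
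\E\frac{Y^2}{DD'}\le\frac{4|v|^2}q,\qquad Q\,\E\frac{Y^2w_Q}{DD'}\le\frac{C\eps|v|^2}q .
\end{equation}
Define
\[
H=\E\frac{w_1^2}{DD'},\qquad H'=Q\,\E\frac{w_1^2w_Q}{DD'} .
\]
Since $v\cdot w=v_1w_1+Y$, the bounds (\ref{eq:gain}) and (\ref{eq:Y}) imply
\begin{equation}\label{eq:reduce}
v_1^2\Big(H+\frac1q\Big)\le C\Gamma,\qquad \Gamma'\le2v_1^2H'+C\eps\Gamma .
\end{equation}

\medskip\noindent{\bf Step 2: the color $1$.}
We pass to $\P_1$, which has density $Qw_1$. This gives
\[
H\ge\frac cq\,\E_1\frac1{(a+S)(a'+S)},
\]
and, because the rivals are exchangeable,
\[
H'\le4\,\E_1\frac{X_Q}{(a+S-X_Q)(a'+S)}\le\frac4q\,\E_1\frac S{(a+S^\circ)(a'+S)} .
\]
Recall from (\ref{eq:xe}) that $\E_1[S/(1+S)]=e(V)\le\eps$. Let $\eta<\min\{\eta_0,1\}$ be a small positive constant, and assume that $\eps\le\eta/4$.

If $a\ge\eta$, then $a'\ge\eta/2$ for large $q$, and so $H'\le8\eps/(\eta^2q)$.

If $a<\eta$, then $\lam<0$ and $1-\gamma\le a'\le a<\eta$, so Lemma \ref{lem:rivals} applies. Put $G=\E_1(a+S)^{-2}$. Then $H\ge cG/q$. Also $\P_1[S\le\eta]\ge1/2$ by Markov's inequality, so $G\ge1/(8\eta^2)$. Therefore
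\[
H'\le\frac Cq\,(1+G^{2/3})\le C\eta^{2/3}H .
\]

In both cases (\ref{eq:reduce}) gives $\Gamma'\le C(\eta^{2/3}+\eps/\eta^2)\Gamma$. It remains to choose first $\eta$ and then $\eps$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $K=K(A)\ge1$ from Proposition \ref{prop:jump}, and then $\eps$ from Proposition \ref{prop:fresh}. Let $W^{(n)}$ and $V^{(n)}$ be the level $n$ observations for $q$ and $Q$ colors. By Proposition \ref{prop:jump}, we may assume that (\ref{eq:range}) holds and that $e(W^{(n)})\le\eps/2$ for all $n$. We prove by induction that
\[
W^{(n)}\preceq(V^{(n)})^\flat\qquad\mbox{and}\qquad e(V^{(n)})\le\eps .
\]
The second statement follows from the first, by Lemma \ref{lem:order} and (\ref{eq:flat}). The first is clear for $n=0$. If both hold up to $n$, then Lemma \ref{lem:order} and Proposition \ref{prop:fresh} give
\[
M_\lam W^{(n)}\preceq M_\lam\big((V^{(n)})^\flat\big)\preceq(M_\lam V^{(n)})^\flat .
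\]
Taking $b$-fold products completes the induction. Since $e(V^{(n)})<1/4$ for all $n$, the pair $(q+1,\lam)$ is solvable.
\end{proof}

\section{Removing the strongest rival}\label{sec:rivals}

We use the following facts from \cite{JP}. The entries of a uniformly permuted vector are negatively associated, and so are multinomial counts. Negative association is preserved by taking unions of independent families, and by applying increasing functions to disjoint sets of variables. Negatively associated variables satisfy $\P[X_j\le z\mbox{ for all }j]\le\prod_j\P[X_j\le z]$.

\begin{proof}[Proof of Lemma \ref{lem:rivals}]
Unless we say otherwise, probabilities are under $\P_1$. Constants depend only on $K$. We may assume $\gamma\ge1/2$. Then $1/(4q)\le|\lam|\le1/q$, and (\ref{eq:range}) gives
\[
\tfrac12q\log q\le b\le K'q\log q,\qquad K'=16K .
\]
Let $w^c$ be the $V'$-posterior vector of the $c$'th output. Form the $b\times Q$ matrix with entries $\xi_{c,j}=1-\gamma w_j^c$. As $\gamma\le1$, these entries lie in $[0,1]$, and $\sum_j(1-\xi_{c,j})\le1$ in each row. The density of $(M_\lam V')_j$ with respect to $\bar V'$ is $(1-\lam)\xi_{c,j}$. So the rows are i.i.d., and
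\[
X_j=Z^{-1}\prod_c\xi_{c,j},\qquad Z=\prod_c\xi_{c,1},\qquad \E_1Z^{-1}\le(1-\lam)^b\le q^{K'} .
\]
Let $\F$ be the $\sigma$-field which records, for each row, its first entry and the multiset of its other entries. Given $\F$, these other entries are arranged uniformly and independently in the different rows.

\medskip\noindent{\bf Step 1: a likely event.}
Let $\tau=e^{-8(K'+5)}$, and call an entry a {\em hit} if it is at most $\tau$. Each row has at most one hit. Take $\eta_0=\tau/16$. Then row $c$ has a hit whenever $\max_jw_j^c\ge1-\tau/2$. Under $\bar V'$ this fails with probability at most $2\eta_0/\tau=1/8$, and a hit in column $1$ has probability at most $1/Q$. The density of a row under $\P_1$ is at most $2$. So for large $q$, each row has a hit in a rival column with probability at least $1/2$.

The numbers of hits in the rival columns are thus multinomial counts, each with mean at least $\frac14\log q$. Let $m=\lceil\frac18\log q\rceil$. Call a rival column {\em light} if it has fewer than $m$ hits, and {\em heavy} otherwise. By Chernoff's bound, a given column is light with probability at most $q^{-1/32}$. Let ${\cal E}$ be the event that
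\begin{itemize}
\item $Z^{-1}\le q^{K'+1}$;
\item there are at most $2q^{63/64}$ light columns;
\item $\sum_c(1-\xi_{c,j})\le(2K'+2)\log q$ for every rival $j$.
\end{itemize}
Each condition fails with probability at most $1/q$. For the first, use Markov's inequality. For the second, use Chebyshev's inequality: the indicators are negatively correlated, so the mean and the variance of their sum are at most $q^{31/32}$. For the third, each sum consists of independent terms in $[0,1]$ and has mean at most $b/q\le K'\log q$. Its exponential therefore has mean at most $q^{2K'}$, and a union bound applies. Hence $\P_1[{\cal E}^c]\le3/q$.

\medskip\noindent{\bf Step 2: decoupling one column.}
Fix a rival $k$, and write $S_k=S-X_k$. Choose independent uniform rivals $j_1,\ldots,j_b$. Obtain $\tilde\xi$ from $\xi$ by exchanging the entries in columns $k$ and $j_c$ of row $c$, for every $c$. Define $\tilde X_j$ and $\tilde S_k$ from $\tilde\xi$. Given $\F$, the matrix $\tilde\xi$ has the same law as $\xi$, and is independent of column $k$ of $\xi$. We claim that for large $q$,
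\begin{equation}\label{eq:swap}
\P_1[\tilde S_k\le2S_k+a\mid\xi]\ge\tfrac12\qquad\mbox{on }{\cal E}.
\end{equation}

A column $j\ne k$ changes only in the rows with $j_c=j$, and its new entries are at most $1$. Mark $m$ hits in each heavy column $j\neq k$. The probability that some such column loses two marked hits is at most $q(m/q)^2=o(1)$. Otherwise each of them satisfies
\[
\tilde X_j\le q^{K'+1}\tau^{m-1}\le q^{-4}/\tau,
\]
and together they contribute at most $q^{-3}/\tau\le a$ to $\tilde S_k$.

For the light columns, consider
\[
\sum_{j\ {\rm light}}\ \sum_{c:\,j_c=j}(1-\xi_{c,j}).
\]
On ${\cal E}$, its conditional mean is $O(q^{-1/64}\log q)$, so it is at most $1/2$ with probability $1-o(1)$. In that case $\prod_{c:\,j_c=j}\xi_{c,j}\ge1/2$, and hence $\tilde X_j\le2X_j$, for every light $j\ne k$. This proves (\ref{eq:swap}).

\medskip\noindent{\bf Step 3: distribution functions.}
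Let $f(z)=\P_1[S^\circ\le z]$ and $\Lambda(z)=\P_1[S\le z]$. Fix $z\ge a$, and put
\[
\pi=\P_1[X_k>3z\mid\F],\qquad \kappa=\P_1[S_k\le3z\mid\F].
\]
Neither depends on $k$. By (\ref{eq:swap}) and the conditional independence in Step 2,
\[
\P_1[X_k>3z,\ S_k\le z,\ {\cal E}\mid\F]\le2\,\P_1[X_k>3z,\ \tilde S_k\le3z\mid\F]=2\pi\kappa .
\]
Given $\F$, the $X_j$ are negatively associated, so $\kappa\le(1-\pi)^{q-1}$. It follows that $2q\pi\kappa\le4\ell(\kappa)$, where $\ell(t)=t\log(e/t)$ for $t\le1$ and $\ell(t)=1$ for $t\ge1$. The function $\ell$ is nondecreasing, concave and subadditive.

If $S^\circ\le z$, then either $S\le4z$, or some $k$ has $X_k>3z$ and $S_k\le z$. Summing over $k$ and applying Jensen's inequality, we get
\[
f(z)\le\frac3q+\Lambda(4z)+4\,\ell\big(\P_1[S_k\le3z]\big).
\]
If $k$ is the unique strongest rival then $S_k=S^\circ$, and otherwise $S\le2S_k$. So by exchangeability,
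\[
\P_1[S_k\le3z]\le\Lambda(6z)+f(3z)/q .
\]
For $t\le1$ we have $\ell(t)\le3t^{2/3}$ and $\ell(t/q)\le(1+t\log q)/q$. Therefore
\begin{equation}\label{eq:f}
f(z)\le\frac7q+13\,\Lambda(6z)^{2/3}+\frac{4\log q}q\,f(3z)\qquad(z\ge a).
\end{equation}

\medskip\noindent{\bf Step 4: integration.}
Let
\[
I=\int_a^\infty\frac{f(z)}{z^2}\,dz=\E_1\frac1{\max\{a,S^\circ\}} .
\]
This is finite, and it bounds the left side of the lemma. Integrate (\ref{eq:f}) against $z^{-2}dz$ over $[a,\infty)$. The first term gives $7/(qa)\le14$. The last gives at most $12I(\log q)/q\le I/2$. For the middle term, H\"older's inequality on $[a,1]$ gives
\[
\int_a^\infty\frac{\Lambda(6z)^{2/3}}{z^2}\,dz\le1+\Big(\int_a^\infty\frac{\Lambda(6z)}{z^3}\,dz\Big)^{2/3}
=1+\Big(\frac12\,\E_1\frac1{\max\{a,S/6\}^2}\Big)^{2/3}.
\]
Since $\max\{a,S/6\}\ge(a+S)/7$, the lemma follows.
\end{proof}

\section{Monotonicity on regular trees}\label{sec:main}

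\begin{proof}[Proof of Theorem \ref{thm:anti}]
Let $(q_1,\lam)$ be solvable on $T_b$, with $-1/(q_2-1)\le\lam\le0$. By the Kesten--Stigum bound we may assume that $|\lam|\le b^{-1/2}$. Choose an integer $b_0$ with $b_0^{-1/2}\le\lam_0(q)$ for all $q<q_0(1)$.

Suppose that $b\ge b_0$. For $q_1\le q<q_2$ we have $\lam\ge-1/q$. So we can pass from $q$ to $q+1$ by Theorem \ref{thm:general} if $q<q_0(1)$, and by Theorem \ref{thm:large} otherwise.

Suppose that $b<b_0<q_2$. Then $b|\lam|<1$. Two rows of (\ref{eq:potts}) are at total variation distance $|\lam|$. Coupling edge by edge shows that $\P^1_n$ and $\P^2_n$ are at distance at most $(b|\lam|)^n$. So $(q_1,\lam)$ is not solvable, and this case does not arise.
\end{proof}

When $\lam>0$, the number $q_2$ may lie beyond the range of Theorem \ref{thm:large}. In that case a recursive algorithm of the kind used in \cite{M,MP} suffices.

\begin{Lemma}\label{lem:plurality}
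Let $C_0=500$. If $\lam r\ge C_0$ and $b\lam\log(\lam r)\ge C_0\log r$, then $(r,\lam)$ is solvable on $T_b$.
\end{Lemma}

\begin{proof}
Starting from level $n$, estimate the color of each vertex by a plurality vote among the estimates of its children, breaking ties at random. Suppose that each child's estimate is correct with probability at least $1/2$. Then it equals the parent's color with probability at least $\lam/2$. By symmetry, it equals any given other color with probability at most $2/r$.

By Chernoff's bounds, the parent's color gets at most $b\lam/4$ votes with probability at most $e^{-b\lam/16}$. A given other color gets at least $b\lam/4$ votes with probability at most
\[
\Big(\frac{8e}{\lam r}\Big)^{b\lam/4}\le(\lam r)^{-b\lam/8}\le r^{-C_0/8}.
\]
Since $\lam\le1$, we have $b\lam\ge C_0$ and $r\ge C_0$. So the parent's estimate is also correct with probability at least $1/2$, which exceeds $1/r$.
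\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ferro}]
Let $(q_1,\lam)$ be solvable on $T_b$, where $b$ is large in terms of $K$. By Theorem \ref{thm:anti} and the Kesten--Stigum bound, we may assume that $0<\lam\le b^{-1/2}$. We first show that
\begin{equation}\label{eq:blam}
b\lam\ge c\log(1/\lam),\qquad c=\min\{1/4,1/K\}.
\end{equation}
If $\lam q_1\ge1$, then $b\lam\ge(\log b)/K\ge1$. Hence $1/\lam\le b$, and (\ref{eq:blam}) follows. If $\lam q_1<1$, choose a multiple $r$ of $q_1$ with $1\le\lam r\le2$. Then $(r,\lam)$ is solvable, and $r\ge\sqrt b$ is large. Proposition \ref{prop:jump} with $A=2$ gives $b\lam^2r\ge\frac12\log r$, which again implies (\ref{eq:blam}).

Fix $A\ge C_0$ with $c\log A\ge2C_0$. For large $b$ we also have $c\log(1/\lam)\ge2C_0$. If $\lam q_2\ge A$, then
\[
b\lam\log(\lam q_2)\ge c\log(1/\lam)\log(\lam q_2)\ge C_0\log(1/\lam)+C_0\log(\lam q_2)=C_0\log q_2,
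\]
and Lemma \ref{lem:plurality} applies. If $\lam q_2<A$, we add one color at a time. We use Theorem \ref{thm:large} for $q\ge q_0(A)$. For $q<q_0(A)$ we use Theorem \ref{thm:general}, which applies once $b$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Fix $q_1$. Theorem \ref{thm:ferro} leaves only finitely many $b$; fix one of them. We show that the conjecture holds for all large $q_2$. For $\lam\le0$ this is Theorem \ref{thm:anti}.

Mossel and Peres \cite{MP} proved that $(q_1,\lam)$ is unsolvable on $T_b$ when
\[
bq_1\lam^2\le2+(q_1-2)\lam .
\]
This inequality is strict on $[0,1/b]$, so it holds on $[0,\lam_*]$ for some $\lam_*\in(1/b,1)$. By \cite{M}, $(q_2,\lam_*)$ is solvable for all large $q_2$. By Lemma \ref{lem:order} and induction on the level, $(q_2,\lam)$ is then solvable for every $\lam\ge\lam_*$.
\end{proof}

\section{Unsolved problems}\label{sec:open}

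\subsection{Strong ferromagnetic interaction}
The proof of Proposition \ref{prop:fresh} needs $\lam q$ to be bounded and reconstruction to be almost perfect. Neither holds near the threshold when $b$ is fixed and $q\to\infty$.

\begin{Problem}
Prove Conjecture \ref{conj} on the binary tree, for $\lam>0$ and all large $q_1$.
\end{Problem}

\subsection{An inequality for all trees}
Inequality (\ref{eq:general}) would imply the whole conjecture if it held for every $\lam$.

\begin{Problem}
Is $q\,x(W^{(n)})$ nondecreasing in $q$, for every tree, every level $n$ and every admissible $\lam$? Is this true even of $x(W^{(n)})$?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{BRZ} Bleher, P. M., Ruiz, J. and Zagrebnov, V. A. (1995). On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. {\em J. Stat. Phys.} {\bf 79}, 473--482.

\bibitem{EKPS} Evans, W., Kenyon, C., Peres, Y. and Schulman, L. J. (2000). Broadcasting on trees and the Ising model. {\em Ann. Appl. Probab.} {\bf 10}, 410--433.

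\bibitem{GP} Gu, Y. and Polyanskiy, Y. (2023). Uniqueness of BP fixed point for the Potts model and applications to community detection. arXiv:2303.14688.

\bibitem{GRP} Gu, Y., Roozbehani, H. and Polyanskiy, Y. (2020). Broadcasting on trees near criticality. arXiv:2005.07801.

\bibitem{JM} Janson, S. and Mossel, E. (2004). Robust reconstruction on trees is determined by the second eigenvalue. {\em Ann. Probab.} {\bf 32}, 2630--2649.

\bibitem{JP} Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables, with applications. {\em Ann. Statist.} {\bf 11}, 286--295.

\bibitem{KS} Kesten, H. and Stigum, B. P. (1966). Additional limit theorems for indecomposable multidimensional Galton--Watson processes. {\em Ann. Math. Statist.} {\bf 37}, 1463--1481.

\bibitem{KM} K\"orner, J. and Marton, K. (1977). Comparison of two noisy channels. In {\em Topics in Information Theory}, North-Holland, 411--423.

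\bibitem{MakP} Makur, A. and Polyanskiy, Y. (2016). Comparison of channels: criteria for domination by a symmetric channel. arXiv:1609.06877.

\bibitem{MM} M\'ezard, M. and Montanari, A. (2006). Reconstruction on trees and spin glass transition. {\em J. Stat. Phys.} {\bf 124}, 1317--1350.

\bibitem{M} Mossel, E. (2001). Reconstruction on trees: beating the second eigenvalue. {\em Ann. Appl. Probab.} {\bf 11}, 285--300.

\bibitem{Msurvey} Mossel, E. (2004). Survey: information flow on trees. arXiv:math/0406446.

\bibitem{MP} Mossel, E. and Peres, Y. (2003). Information flow on trees. {\em Ann. Appl. Probab.} {\bf 13}, 817--844. arXiv:math/0107033.

\bibitem{MSS} Mossel, E., Sly, A. and Sohn, Y. (2022). Exact phase transitions for stochastic block models and reconstruction on trees. arXiv:2212.03362.

\bibitem{O3} OpenAI (2026). The exact reconstruction threshold for the three-state symmetric channel. Preprint, github.com/openai/math.

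\bibitem{O4} OpenAI (2026). The reconstruction threshold for the ferromagnetic four-state Potts model. Preprint, github.com/openai/math.

\bibitem{Slycol} Sly, A. (2009). Reconstruction of random colourings. {\em Comm. Math. Phys.} {\bf 288}, 943--961.

\bibitem{Sly} Sly, A. (2011). Reconstruction for the Potts model. {\em Ann. Probab.} {\bf 39}, 1365--1406. arXiv:0811.1208.

\bibitem{Th} Thorin, O. (1977). On the infinite divisibility of the lognormal distribution. {\em Scand. Actuar. J.} {\bf 1977}, 121--148.

\end{thebibliography}
\end{document}
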